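\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{Setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\modu}{mod}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
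\newcommand{\cl}{\mathcal L}
\newcommand{\cw}{\mathcal W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\tr}{\mathsf T}
\newcommand{\one}{\mathbf 1}

\title[Lengths and factors of derived composition series]{Quasi-hereditary algebras with derived composition series of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalck showed that the derived composition series of a quasi-hereditary algebra need not all have the same length or the same factors. We show that the failure of uniqueness of length is as large as it can be: for each $n\geq 2$ there is a quasi-hereditary algebra with $n$ simple modules which has derived composition series of all the lengths $2,\dots,n$. In another direction, we give a single quasi-hereditary algebra with four simple modules which has infinitely many pairwise inequivalent derived composition factors. The main step is the construction of derived simple algebras of finite global dimension with any number of simple modules.
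\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recollement \cite{BBD} breaks a triangulated category into two smaller ones. Starting from the derived category of an algebra, and allowing only derived categories of algebras as pieces, one can repeat this until no piece breaks up further. The result is a \emph{derived composition series} in the sense of Angeleri H\"ugel, Koenig \& Liu \cite{AKL}. The final pieces are its \emph{factors}, and their number is its \emph{length}. For piecewise hereditary algebras, the factors do not depend on the series \cite{AKL2}.

A quasi-hereditary algebra with $n$ simple modules always has a series with $n$ factors $\cd^b(k)$. Kalck \cite{K} discovered that it can have others. His algebra $B_l$ has $l+2$ simple modules and a series of length $l+1$, in which one factor is a generalized Fibonacci algebra $G_l$ with two simple modules \cite[Proposition 3.4]{K}. By gluing $m$ of these algebras he obtains an algebra with at least $3m$ simple modules, series of $m+1$ different lengths, and up to $m$ different factors $G_l$ \cite[Proposition 3.12]{K}.\footnote{That proposition speaks of $2^m$ series of pairwise different length. The $2^m$ series constructed in its proof have $m+1$ different lengths, and \eqref{E:bound} below excludes $2^m$ lengths for an algebra with $3m$ simple modules once $m\geq4$.} Each of these series has length at least $2n/3$, and each new factor $G_l$ costs new simple modules. This suggests two questions.

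\begin{Question}\label{Q:lengths}
How many different lengths can the derived composition series of a quasi-hereditary algebra with $n$ simple modules have? How short can such a series be?
\end{Question}

\begin{Question}\label{Q:factors}
Does a quasi-hereditary algebra have only finitely many derived composition factors, up to equivalence?
\end{Question}

\subsection*{On Question \ref{Q:lengths}}
Write $\cl(A)$ for the set of lengths of derived composition series of $A$. The rank of the Grothendieck group is additive along recollements. So a quasi-hereditary algebra $A$ with $n\geq2$ simple modules satisfies
\begin{equation}\label{E:bound}
\cl(A)\subseteq\{2,3,\dots,n\}.
\end{equation}
We show that equality is attained for every $n$.

\begin{thm}\label{T:lengths}
For every $n\geq2$ there is a quasi-hereditary quadratic monomial algebra $\Lambda_n$ with $n$ simple modules such that
\[
\cl(\Lambda_n)=\{2,3,\dots,n\}.
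\]
More precisely, for every $1\leq r\leq n-1$ there is a derived composition series of $\Lambda_n$ whose factors are $n-r$ copies of $\cd^b(k)$ and the derived category of an algebra with $r$ simple modules.
\end{thm}

A series of length two requires a derived simple algebra of finite global dimension with at least $n/2$ simple modules. The examples of such algebras that we know from the literature have at most two simple modules \cite{Hap,LY1,Orl}. Our key step is therefore the following result about the algebras $G_{r,l}$ of Definition \ref{D:main}, which have finite global dimension and $r$ simple modules.

\begin{prop}\label{P:simple}
Let $r\geq2$ and $l\geq1$. The Grothendieck group of any admissible subcategory of $\cd^b(G_{r,l})$ has rank $0$ or $r$. In particular, $G_{r,l}$ is derived simple.
\end{prop}

The proof uses an action of a product of copies of $\mathrm{SL}_2$ to turn the numbers of arrows into independent variables. An admissible subcategory then gives a polynomial identity for the Euler form. We specialise the variables to a field over which this identity is impossible.

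\subsection*{On Question \ref{Q:factors}}
The answer is negative. In fact, all the factors $G_l$ found in \cite{K} occur in one small algebra.

\begin{thm}\label{T:factors}
\begin{itemize}
\item[(a)] There is a quasi-hereditary algebra with four simple modules which has, for every $l\geq1$, a derived composition series with factors $\cd^b(k)$, $\cd^b(k)$ and $\cd^b(G_l)$. The algebras $G_l$ are pairwise not derived equivalent.
\item[(b)] For every $r\geq2$ there is a quasi-hereditary algebra with $r+2$ simple modules which has infinitely many pairwise inequivalent derived composition factors with $r$ simple modules.
\end{itemize}
\end{thm}

We comment on related work and on the origin of our methods.

\smallskip\noindent
$(a)$ Other finite dimensional algebras without the derived Jordan--H\"older property appear in \cite{AKLY} and in Liu \& Yang \cite{LY2}. The latter paper includes examples of finite global dimension. Chen \& Xi \cite{CX} found stratifications with infinitely many factors for infinite dimensional rings. This is different from Theorem \ref{T:factors}, where each single series is finite. For semi-orthogonal decompositions, whose components need not come from algebras, see \cite{Kuz,HW}. For composition series by thick subcategories, see \cite{HKO}.

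\smallskip\noindent
$(b)$ The idea of producing two recollements by routing arrows through a new vertex is Kalck's. Our algebras are iterated twisted tensor products of the kind studied by Orlov \cite{Orl}, who uses dg versions of these products to realise all matrices in $\mathrm{SL}_n(\ZZ)$ as Euler forms. The invariance of semi-orthogonal decompositions under connected groups goes back to Kawatani \& Okawa \cite{KO}. Specialisations of equivariant Euler forms were used by Polishchuk \cite{Pol} to study exceptional collections. Section \ref{S:factors} uses the perpendicular calculus of Geigle \& Lenzing \cite{GL}.

\subsection*{Structure}
Section \ref{S:prelim} recalls the terminology and introduces the class of algebras we work with. Theorems \ref{T:lengths} and \ref{T:factors} are proved in Sections \ref{S:lengths} and \ref{S:factors}, assuming Proposition \ref{P:simple}. Each of these sections ends with a question that we cannot answer. Proposition \ref{P:simple} is proved in the final Section \ref{S:proof}.

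\subsection*{Notation}
The field $k$ is algebraically closed, of any characteristic. Algebras and modules are finite dimensional, and functors are $k$-linear. We use right modules and compose paths from left to right, so modules are representations of the quiver. We write $\cd^b(A)=\cd^b(\modu A)$. The projective and the simple module at a vertex $i$ are $P_i=e_iA$ and $S_i$.

\section{Preliminaries: recollements, composition series and word algebras}\label{S:prelim}

We follow the terminology of \cite[Section 2]{K}. A full triangulated subcategory $\cb$ of a triangulated category $\mathcal T$ is \emph{admissible} if its inclusion has both adjoints. It then gives a recollement $(\cb,\mathcal T,\mathcal T/\cb)$, and $\mathcal T/\cb$ is equivalent to the right orthogonal $\cb^\perp$. If $A$ has finite global dimension and $E\in\cd^b(A)$ is exceptional, then $\thick(E)\cong\cd^b(k)$ is admissible.

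An algebra $A$ is \emph{derived simple} if there is no recollement $(\cd^b(B),\cd^b(A),\cd^b(C))$ with non-zero algebras $B$ and $C$. A \emph{derived composition series} of $A$ is a binary tree of such recollements with root $\cd^b(A)$ and derived simple leaves.

An ideal $AeA$ generated by an idempotent is a \emph{heredity ideal} if it is projective as an $A$-module and $eAe$ is semisimple. An algebra is \emph{quasi-hereditary} if it can be reduced to zero by repeatedly factoring out heredity ideals. We need the following standard fact, see \cite[Remarks 2.9 and 2.17]{K}.

\begin{lem}\label{L:idem}
Let $e\in A$ be an idempotent such that $eAe$ has finite global dimension. Assume that $AeA$ is a projective $A$-module, or that $A/AeA\cong k$ is an exceptional $A$-module. Then there is a recollement $(\cd^b(A/AeA),\cd^b(A),\cd^b(eAe))$.
\end{lem}

\subsection*{Word algebras}

\begin{defn}
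Fix a finite set of vertices. A \emph{letter} $x\colon i\to j$ is a finite non-empty set of parallel arrows from $i$ to $j$, where $i\neq j$. A \emph{word} is a sequence $w=x_1x_2\cdots x_m$ of disjoint letters. Let $Q$ be the quiver formed by all their arrows. The \emph{word algebra} of $w$ is
\[
A(w):=kQ/(ab\mid a\in x_s,\ b\in x_t,\ s\geq t).
\]
A path is \emph{increasing}, respectively \emph{decreasing}, if the positions in $w$ of the letters containing its arrows strictly increase, respectively strictly decrease.
\end{defn}

The increasing paths form a basis of $A(w)$, so this algebra is finite dimensional.

\begin{ex}\label{E:G}
Let $\alpha,\beta\colon1\to2$ be letters with one arrow each, and let $\delta\colon2\to1$ be a letter with $l$ arrows. Then $A(\alpha\delta\beta)$ is the algebra $G_l$ of \cite[Lemma 3.3]{K}.
\end{ex}

\begin{lem}\label{L:word}
Let $A=A(w)$.
\begin{itemize}
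\item[(a)] The dimension of $\Ext^d_A(S_i,S_j)$ is the number of decreasing paths of length $d$ from $i$ to $j$. In particular, $A$ has finite global dimension.
\item[(b)] Let $v$ be a vertex such that all letters ending in $v$ precede all letters starting in $v$. Then $e_vAe_v=k$ and $Ae_vA$ is a heredity ideal. The quotient $A/Ae_vA$ is the word algebra obtained by deleting $v$ and all these letters.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $\rad P_i=\bigoplus aA$, where $a$ runs over the arrows starting in $i$. If $a$ ends in $j$, then the kernel of the projective cover $P_j\to aA$ is $\bigoplus bA$, where $b$ runs over the arrows with $ab$ a decreasing path. Here we use that two arrows of one letter are never composable. Iterating gives the minimal projective resolution of $S_i$.

(b) There is no non-trivial increasing path from $v$ to $v$. Moreover, an increasing path ending in $v$ followed by an increasing path starting in $v$ is increasing. So multiplication $Ae_v\otimes_ke_vA\to Ae_vA$ is bijective, and $Ae_vA$ is projective on both sides. The description of the quotient is clear.
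\end{proof}

\section{Derived composition series of every length}\label{S:lengths}

\subsection*{Routing arrows through a vertex}

\begin{Setup}\label{Setup}
Let $w'w''$ be a word with a marked position between $w'$ and $w''$, and let $i$ be one of its vertices. Let $v$ be a new vertex, and let $\zeta=\zeta_1\cdots\zeta_q$ be a word with letters $\zeta_t\colon v\to j_t$, where the $j_t$ are old vertices different from $i$. For $l\geq1$ put
\[
\zeta^{(l)}:=\zeta_1^{(l)}\cdots\zeta_q^{(l)},
\]
where $\zeta_t^{(l)}\colon i\to j_t$ is a letter with $l\cdot|\zeta_t|$ arrows. So $w'\zeta^{(l)}w''$ is a word on the old vertices.
\end{Setup}

\begin{lem}\label{L:two}
In Setup \ref{Setup}, let $\eta$ be a word consisting of letters $i\to v$, with $l\geq 1$ arrows in total. Put $B=A(w'\eta\zeta w'')$. Then $Be_vB$ is a heredity ideal with quotient $A(w'w'')$, and there are recollements
\[
\bigl(\cd^b(A(w'w'')),\ \cd^b(B),\ \cd^b(k)\bigr)
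\quad\text{and}\quad
\bigl(\cd^b(k),\ \cd^b(B),\ \cd^b(A(w'\zeta^{(l)}w''))\bigr).
\]
\end{lem}

\begin{proof}
The first claim and the first recollement follow from Lemmas \ref{L:word} (b) and \ref{L:idem}.

Put $e=1-e_v$. An increasing path between old vertices passes through $v$ at most once. If it does, it contains a subpath $ab$ with $a$ in $\eta$ and $b$ in some $\zeta_t$. Regarding these subpaths as the arrows of $\zeta_t^{(l)}$ gives an isomorphism $eBe\cong A(w'\zeta^{(l)}w'')$. In particular, $eBe$ has finite global dimension.

We have $B/BeB=S_v$, so by Lemma \ref{L:idem} it remains to show that $S_v$ is exceptional. A non-trivial decreasing path from $v$ to $v$ would begin with an arrow in some $\zeta_t$ and finish with an arrow in $\eta$. All its arrows would then lie in the subword $\eta\zeta$, so they would all start in $i$ or in $v$. But its second arrow starts in $j_t$. Hence there is no such path, and Lemma \ref{L:word} (a) applies.
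\end{proof}

\subsection*{The algebras $\Lambda_n$ and $G_{r,l}$}

\begin{defn}\label{D:main}
For $s\geq2$ consider the following letters, each with two arrows:
\[
\alpha_s\colon s-1\to s,\qquad \beta_s\colon s-1\to s,\qquad \gamma_{s,j}\colon s\to j\quad(1\leq j\leq s-2).
\]
Put $\gamma_s=\gamma_{s,1}\cdots\gamma_{s,s-2}$, so that $\gamma_2$ is empty. For $r\geq2$ define words on the vertices $1,\dots,r$ by
\[
w'_r=\alpha_2\alpha_3\cdots\alpha_r,\qquad
w''_r=\beta_r\gamma_r\,\beta_{r-1}\gamma_{r-1}\cdots\beta_2\gamma_2 .
\]
For $l\geq1$ and $1\leq j\leq r-1$, let $\delta_j\colon r\to j$ be a letter with $2l$ arrows. We set
\[
\Lambda_r:=A(w'_rw''_r),\qquad G_{r,l}:=A(w'_r\,\delta_1\cdots\delta_{r-1}\,w''_r).
\]
\end{defn}

\begin{ex}
The algebra $\Lambda_2$ is the path algebra of four parallel arrows. The algebra $\Lambda_3=A(\alpha_2\alpha_3\beta_3\gamma_{3,1}\beta_2)$ is Kalck's algebra $B_1$ with multiple arrows in place of single ones. The word of $\Lambda_4$ is $\alpha_2\alpha_3\,(\alpha_4\beta_4\gamma_{4,1}\gamma_{4,2})\,\beta_3\gamma_{3,1}\beta_2$, where the brackets show the letters added to the word of $\Lambda_3$.
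\end{ex}

\begin{proof}[Proof of Theorem \ref{T:lengths}]
For $r\geq2$ we have
\[
w'_{r+1}w''_{r+1}=w'_r\,(\alpha_{r+1}\beta_{r+1})\,\gamma_{r+1}\,w''_r .
\]
So Lemma \ref{L:two} applies with $i=r$, $v=r+1$, $\eta=\alpha_{r+1}\beta_{r+1}$, $\zeta=\gamma_{r+1}$ and $l=4$. It shows that $\Lambda_r$ is the quotient of $\Lambda_{r+1}$ by a heredity ideal, and it gives recollements
\begin{gather}
\bigl(\cd^b(\Lambda_r),\ \cd^b(\Lambda_{r+1}),\ \cd^b(k)\bigr),\label{E:R1}\\
\bigl(\cd^b(k),\ \cd^b(\Lambda_{r+1}),\ \cd^b(G_{r,4})\bigr).\label{E:R2}
\end{gather}
By Lemmas \ref{L:word} (b) and \ref{L:idem}, the algebra $\Lambda_2$ is quasi-hereditary and has a series with two factors $\cd^b(k)$. By induction, $\Lambda_n$ is quasi-hereditary, and \eqref{E:R1} gives a series with $n$ factors $\cd^b(k)$.

Now let $2\leq r\leq n-1$. Use \eqref{E:R1} to pass from $\Lambda_n$ to $\Lambda_{r+1}$, which produces $n-r-1$ factors $\cd^b(k)$. Then use \eqref{E:R2}. By Proposition \ref{P:simple}, the result is a derived composition series. Its factors are $n-r$ copies of $\cd^b(k)$ and $\cd^b(G_{r,4})$, so its length is $n-r+1$. By \eqref{E:bound}, there are no further lengths.
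\end{proof}

\begin{cor}\label{C:interval}
For all $2\leq m\leq n$, the interval $\{m,\dots,n\}$ is the set of lengths of a quasi-hereditary algebra.
\end{cor}

\begin{proof}
The derived composition series of a product of algebras are assembled from series of the direct factors, see \cite[Lemma 2.3]{LY2}. So $\Lambda_{n-m+2}\times k^{m-2}$ has the required set of lengths.
\end{proof}

\begin{rem}
For algebras of finite global dimension, recollements lift and restrict between bounded and unbounded derived categories \cite{AKLY}. So our theorems also hold for the other types of derived categories considered in \cite[Section 3]{K}. Unlike Kalck's examples, which have global dimension two, the $\Lambda_n$ have unbounded global dimension: there are decreasing paths running through $\beta_2,\beta_3,\dots,\beta_n$.
\end{rem}

We do not know whether sets of lengths can have gaps.

\begin{Question}
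Is every finite non-empty set of integers $\geq2$ the set of lengths of a quasi-hereditary algebra?
\end{Question}

\section{Infinitely many derived composition factors}\label{S:factors}

In Lemma \ref{L:two}, the number $l$ is fixed by the algebra. We now replace the vertex $v$ by a Kronecker quiver. Its infinitely many exceptional modules will supply all values of $l$ at once.

In Setup \ref{Setup}, add a further vertex $u$ and three letters $a\colon i\to u$ and $b,c\colon u\to v$, each consisting of one arrow. Put
\[
\Omega:=A(w'\,a\,b\,\zeta\,c\,w'').
\]
The relations that involve new arrows are the following. An arrow of $w''$ followed by $a$ is zero. An arrow of $\zeta$ followed by an arrow of $w'$ is zero. Finally, $c$ followed by an arrow of $\zeta$ is zero.

\begin{lem}\label{L:Omegaqh}
If $A(w'w'')$ is quasi-hereditary, then so is $\Omega$.
\end{lem}

\begin{proof}
Lemma \ref{L:word} (b) applies to the vertex $u$. After deleting $u$, no letter ends in $v$, so it applies to $v$. The remaining algebra is $A(w'w'')$.
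\end{proof}

\begin{prop}\label{P:Omega}
Let $l\geq1$, let $\eta\colon i\to v$ be a letter with $l$ arrows, and put $B=A(w'\eta\zeta w'')$. Then there is a recollement $(\cd^b(k),\cd^b(\Omega),\cd^b(B))$.
\end{prop}

\begin{proof}
Put $f=e_u+e_v$. An increasing path which leaves $\{u,v\}$ does so through $\zeta$. It cannot return, since $a$ precedes $\zeta$. Hence $K=f\Omega f$ is the Kronecker algebra with arrows $b,c$. The basis of increasing paths also shows the following.
\begin{itemize}
\item[(1)] The right $K$-module $\Omega f$ is a direct sum of $K$ and copies of $e_uK$, one for each increasing path ending with $a$. So it is projective.
\item[(2)] The left $K$-module $f\Omega$ is a direct sum of $K$ and copies of $Ke_v/kc$, one for each increasing path beginning with an arrow of $\zeta$.
\end{itemize}
For $m\geq0$ let $V_m$ be the preprojective $K$-module with $k^m$ at $u$ and $k^{m+1}$ at $v$. We recall some standard facts. The module $V_m$ is exceptional, and $c$ acts on it by an injective map with one-dimensional cokernel. The indecomposable projectives are $V_0$ and $V_1$, and $\Hom_K(V_{l+1},K)=0$. A $K$-module $Z$ satisfies $\RHom_K(V_{l+1},Z)=0$ if and only if $Z\in\add V_l$.

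\smallskip\noindent
\emph{An exceptional module.} Put $E=V_{l+1}\otimes_Kf\Omega$. The module $Ke_v/kc$ has the projective resolution $Ke_u\to Ke_v$ given by $c$. Since $c$ acts injectively on $V_{l+1}$, (2) gives $\Tor_{>0}^K(V_{l+1},f\Omega)=0$. The functor $-\otimes_K^{\mathbf L}f\Omega$ is fully faithful, with right adjoint $X\mapsto Xf$. So $E$ is exceptional and
\begin{equation}\label{E:adj}
\RHom_\Omega(E,X)\cong\RHom_K(V_{l+1},Xf).
\end{equation}
We obtain a recollement $(\cd^b(k),\cd^b(\Omega),E^\perp)$. It remains to show that $E^\perp\cong\cd^b(B)$.

\smallskip\noindent
\emph{A tilting object in $E^\perp$.} By (1) and \eqref{E:adj}, the complex $\RHom_\Omega(E,\Omega)$ has cohomology only in degree one. So the universal extension
\[
0\to\Omega\to P\to E^{\oplus d}\to0,\qquad d=\dim\Ext^1_\Omega(E,\Omega),
\]
has $P\in E^\perp$. The left adjoint of the inclusion of $E^\perp$ therefore sends $\Omega$ to $P$. It follows that $E^\perp=\thick(P)$ and that
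\begin{equation}\label{E:P}
\Hom(P,X[s])\cong H^s(X)\qquad\text{for }X\in E^\perp\text{ and }s\in\ZZ .
\end{equation}
In particular, $\Hom(P,P[s])=0$ for $s\neq0$. By tilting theory, $E^\perp$ is equivalent to the perfect derived category of $\End_\Omega(P)$.

By \eqref{E:adj}, the modules in $E^\perp$ form the category
\[
\cw=\{X\in\modu\Omega\mid Xf\in\add V_l\}.
\]
It is closed under kernels, cokernels and extensions. By \eqref{E:P}, the module $P$ is a projective generator of $\cw$. Hence $\cw\cong\modu\End_\Omega(P)$.

\smallskip\noindent
\emph{Identification of $\cw$.} For $X\in\cw$ there is a natural isomorphism $Xf\cong V_l\otimes_kY$, where $Y=\Hom_K(V_l,Xf)$. The action of $a$ is a map $X_i\to k^l\otimes Y$, that is, an $l$-tuple of maps $X_i\to Y$. The relation between $c$ and an arrow of $\zeta_t$ says that this arrow factors through the cokernel of $c$, which is $Y$. So such an arrow amounts to a map $Y\to X_{j_t}$. The other relations of $\Omega$ become exactly the relations of $B$ for these maps. Placing $Y$ at the vertex $v$ thus defines an equivalence $\cw\cong\modu B$.

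So $\End_\Omega(P)$ is Morita equivalent to $B$. Since $B$ has finite global dimension, $E^\perp\cong\cd^b(B)$.
\end{proof}

Together with the second recollement of Lemma \ref{L:two}, this gives the following.

\begin{cor}\label{C:Omega}
For every $l\geq1$ such that $A(w'\zeta^{(l)}w'')$ is derived simple, $\Omega$ has a derived composition series with factors $\cd^b(k)$, $\cd^b(k)$ and $\cd^b(A(w'\zeta^{(l)}w''))$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{T:factors}]
(a) Take $w'=\alpha$ and $w''=\beta$ as in Example \ref{E:G}. Take $i=2$, and let $\zeta$ be a single arrow $v\to1$. Then $\Omega$ has four vertices and six arrows, and it is quasi-hereditary by Lemma \ref{L:Omegaqh}. We have $A(w'\zeta^{(l)}w'')=G_l$. Counting increasing paths, this algebra has Cartan matrix
\[
\begin{pmatrix}l+1&l+2\\ l&l+1\end{pmatrix}.
\]
So its Euler quadratic form, in the basis of projectives, is $(l+1)(x_1+x_2)^2$. The least positive value $l+1$ of this form is a derived invariant, which distinguishes the $G_l$.

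The $G_l$ are derived simple by \cite{LY1}. Indeed, the outer terms of a non-trivial recollement would have finite global dimension and one simple module each. They would then be equivalent to $\cd^b(k)$, and the form would take the value $1$. Now apply Corollary \ref{C:Omega}.

(b) Take $w'=w'_r$, $w''=w''_r$, $i=r$, $v=r+1$ and $\zeta=\gamma_{r+1}$. Then $\Omega$ has $r+2$ vertices, and it is quasi-hereditary because $\Lambda_r$ is. We have $A(w'\zeta^{(l)}w'')=G_{r,l}$. By Proposition \ref{P:simple} and Corollary \ref{C:Omega}, every $\cd^b(G_{r,l})$ is a derived composition factor of $\Omega$.

To see that infinitely many of these are inequivalent, we use the derived invariance of Hochschild cohomology \cite{Ric}. Let $A$ be a monomial algebra with quiver $Q$. Any function $\lambda\colon Q_1\to k$ defines a derivation of $A$ which multiplies each arrow $x$ by $\lambda(x)$. Suppose that this derivation is inner. Reducing modulo $\rad^2A$ shows that there is a function $\mu\colon Q_0\to k$ with $\lambda(x)=\mu(j)-\mu(j')$ for each arrow $x\colon j\to j'$. Hence
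\[
\dim\mathrm{HH}^1(A)\geq|Q_1|-|Q_0|.
\]
For $A=G_{r,l}$ the right hand side tends to infinity with $l$.
\end{proof}

For a quasi-hereditary algebra with at most two simple modules, all factors are $\cd^b(k)$. So only one case of Question \ref{Q:factors} is left open.

\begin{Question}
Can a quasi-hereditary algebra with three simple modules have infinitely many inequivalent derived composition factors?
\end{Question}

\section{Proof of Proposition \ref{P:simple}}\label{S:proof}

\subsection*{Outline of the proof}
Let $w=x_1\cdots x_m$ be a word on the vertices $1,\dots,r$ in which each letter $x_s\colon i_s\to j_s$ has an even number $2l_s$ of arrows. Write $E_{ij}$ for the matrix units, and put
\[
C_w(\xi):=(1+l_1\xi_1E_{i_1j_1})\cdots(1+l_m\xi_mE_{i_mj_m})\ \in\ \mathrm{SL}_r(\ZZ[\xi_1,\dots,\xi_m]).
\]
For $\xi=(2,\dots,2)$, the $(i,j)$-entry is the number of increasing paths from $i$ to $j$. The proof has two main steps.
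\begin{itemize}
\item[$(i)$] An admissible subcategory of $\cd^b(A(w))$ gives a sublattice on which the bilinear form $C_w(\xi)$ has determinant $\pm1$, identically in $\xi$.
\item[$(ii)$] For the word of $G_{r,l}$, some specialisation of $C_w(\xi)$ is congruent to the generic diagonal form of determinant one.
\end{itemize}
In the final step we check that this diagonal form has no proper non-zero subspace of determinant $\pm1$.

\subsection*{Step $(i)$}

\begin{prop}\label{P:criterion}
Let $w$ be as above and $A=A(w)$. Let $\cb\subseteq\cd^b(A)$ be an admissible subcategory such that $K_0(\cb)$ has rank $d$. Then there is an $r\times d$ matrix $Z$ over $\ZZ[\xi_1,\dots,\xi_m]$ with
\[
\det\bigl(Z^\tr C_w(\xi)Z\bigr)=\pm1 .
\]
\end{prop}

\begin{proof}
Identify the span of the arrows in $x_s$ with $(k^2)^{\oplus l_s}$. This defines an action of $H=\mathrm{SL}_2(k)^m$ on $A$ by algebra automorphisms which fix the idempotents $e_i$. The diagonal torus $T\subseteq H$ gives a grading of $A$ by its character group $\Theta=\ZZ^m$. Write
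\[
R=\ZZ[\Theta]=\ZZ[z_1^{\pm1},\dots,z_m^{\pm1}],\qquad \xi_s=z_s+z_s^{-1},\qquad R_0=\ZZ[\xi_1,\dots,\xi_m]\subseteq R .
\]
The span of $x_s$ has graded dimension $l_s\xi_s$. So $e_iAe_j$ has graded dimension $C_w(\xi)_{ij}$.

We identify $\cd^b(A)$ with the homotopy category of bounded complexes of projectives. Put $\cc=\cb^\perp$, so that $\cb={}^\perp\cc$. For each $i$ there is a triangle
\begin{equation}\label{E:triangle}
X_i\xrightarrow{\ \varphi_i\ }P_i\to Y_i\to X_i[1]\qquad\text{with }X_i\in\cb\text{ and }Y_i\in\cc,
\end{equation}
which is unique up to isomorphism. We choose $X_i$ to be a minimal complex. The objects $X=\bigoplus X_i$ and $Y=\bigoplus Y_i$ generate $\cb$ and $\cc$ as thick subcategories.

\smallskip\noindent
\emph{(a) The subcategories $\cb$ and $\cc$ are $H$-invariant.} For $h\in H$ let $X^h$ be the restriction of $X$ along $h^{-1}$. It is isomorphic to the complex with the same terms as $X$ whose differential is obtained by applying $h$ to all matrix entries. So $\Hom^\bullet_A(X^h,Y)$ is a complex on a fixed finite dimensional space, with differential depending algebraically on $h$. It is acyclic for $h$ in an open neighbourhood $O$ of the identity. For $h\in O$ we get $X^h\in\cb$, and so $\cb^h\subseteq\cb$. Since $H$ is connected, $H=O\cdot O$. Hence $\cb^h=\cb$ and $\cc^h=\cc$ for all $h\in H$.

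\smallskip\noindent
\emph{(b) The triangles \eqref{E:triangle} can be graded.} Consider the linear algebraic group of pairs $(t,g)$, where $t\in T$ and $g$ is an automorphism of $X_i$ as a complex of vector spaces such that
\[
g(xa)=g(x)\,t(a)\qquad\text{for all }x\in X_i\text{ and }a\in A.
\]
It acts linearly on the space of $A$-linear chain maps $\psi\colon X_i\to P_i$ by $\psi\mapsto t\circ\psi\circ g^{-1}$, and it preserves the null-homotopic ones. Let $\widetilde T$ be the stabiliser of the homotopy class of $\varphi_i$.

We claim that $\widetilde T\to T$ is surjective. For $t\in T$, the map $t\circ\varphi_i\colon X_i^t\to P_i$ is $A$-linear. By (a), its source lies in $\cb$ and its cone lies in $\cc$. By uniqueness of \eqref{E:triangle}, there is a homotopy equivalence $g\colon X_i^t\to X_i$ such that $\varphi_i\circ g$ is homotopic to $t\circ\varphi_i$. Both complexes are minimal, so $g$ is an isomorphism of complexes. Thus $(t,g)\in\widetilde T$.

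A surjective homomorphism of linear algebraic groups maps maximal tori onto maximal tori \cite[11.14]{Bor}. So a maximal torus $T'\subseteq\widetilde T$ maps onto $T$, and $\Theta$ embeds into the character group $\Theta'$ of $T'$. The weight spaces of $T'$ make $X_i$ a complex of $\Theta'$-graded $A$-modules. As $T'$ fixes the homotopy class of $\varphi_i$, we may replace $\varphi_i$ by its component of weight zero.

Choose a map of sets $\rho\colon\Theta'\to\Theta$ with $\rho(0)=0$ and $\rho(\theta+\theta')=\theta+\rho(\theta')$ for all $\theta\in\Theta$ and $\theta'\in\Theta'$. Place the weight space of weight $\theta'$ in degree $\rho(\theta')$. Then $X_i$ is a complex of $\Theta$-graded projective modules, and $\varphi_i$ is homogeneous of degree zero.

\smallskip\noindent
\emph{(c) A projection over $R_0$.} Let $\cd^{\mathrm{gr}}$ be the homotopy category of bounded complexes of $\Theta$-graded projective $A$-modules. Its Grothendieck group is the free $R$-module on the classes $[P_i]$. Let $\cb^{\mathrm{gr}}$ and $\cc^{\mathrm{gr}}$ consist of the objects whose underlying complexes lie in $\cb$ and $\cc$, respectively. Both are stable under degree shifts, and $\Hom(\cb^{\mathrm{gr}},\cc^{\mathrm{gr}})=0$. By (b), each $P_i$ is an extension of an object of $\cc^{\mathrm{gr}}$ by an object of $\cb^{\mathrm{gr}}$. The degree shifts of the $P_i$ generate $\cd^{\mathrm{gr}}$, so these two subcategories form a semi-orthogonal decomposition. Hence
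\[
R^r=K_0(\cb^{\mathrm{gr}})\oplus K_0(\cc^{\mathrm{gr}})
\]
as $R$-modules. Let $\pi\in M_r(R)$ be the projection onto the first summand. Its $i$-th column is $[X_i]$.

Let $\sigma_s\in H$ have $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the $s$-th factor and the identity elsewhere. It normalises $T$, so twisting by $\sigma_s$ gives an autoequivalence of $\cd^{\mathrm{gr}}$. On $R^r$ this acts by the substitution $z_s\mapsto z_s^{-1}$ in each coordinate. By (a), it preserves both summands, so it commutes with $\pi$. Thus the entries of $\pi$ are invariant under all these substitutions. In other words, $\pi\in M_r(R_0)$.

\smallskip\noindent
\emph{(d) The Euler form.} Taking alternating sums of graded dimensions of Hom-spaces defines a form on $K_0(\cd^{\mathrm{gr}})=R^r$. It is sesquilinear for the involution of $R$ which inverts all $z_s$, so it is bilinear on $R_0^r$. Since $\Hom_A(P_i,P_j)=e_jAe_i$, its Gram matrix is $C_w(\xi)^\tr$. Semi-orthogonality gives
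\[
\pi^\tr\,C_w(\xi)^\tr\,(1-\pi)=0 .
\]
Now write $R_0^r=\im\pi\oplus\ker\pi$. Both summands are free, because finitely generated projective modules over a polynomial ring over $\ZZ$ are free \cite{Qui}. Setting all $z_s=1$ turns $\pi$ into the projection of $K_0(\cd^b(A))$ onto $K_0(\cb)$, so $\im\pi$ has rank $d$.

In a basis adapted to this decomposition, the Gram matrix is block triangular and its determinant is a unit. So the determinant of each diagonal block is a unit of $R_0$, that is, $\pm1$. Let the columns of $Z$ be the chosen basis of $\im\pi$.
\end{proof}

\subsection*{Step $(ii)$}
From now on $w=w'_r\,\delta_1\cdots\delta_{r-1}\,w''_r$ is the word of $G_{r,l}$. Let $F=\QQ(a_1,\dots,a_{r-1})$ be a rational function field, and put
\[
c_i=a_i\quad(1\leq i\leq r-1),\qquad c_r=(a_1\cdots a_{r-1})^{-1}.
\]
Two matrices $C$ and $C'$ are \emph{congruent} if $C'=S^\tr CS$ for some $S\in\mathrm{GL}_r(F)$.

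\begin{prop}\label{P:special}
There is $\xi\in F^m$ such that $C_w(\xi)$ is congruent to $\diag(c_1,\dots,c_r)$.
\end{prop}

We first rewrite $C_w(\xi)$. Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $F^r$. We denote the value of the variable attached to a letter $\alpha_s$, $\beta_s$ or $\gamma_{s,j}$ by the same symbol, and we regard $\gamma_s$ as the vector $\sum_{j\leq s-2}\gamma_{s,j}\varepsilon_j$. Let $b_j$ be $l$ times the value attached to $\delta_j$. Since $F$ has characteristic zero, $b=\sum_{j<r}b_j\varepsilon_j$ can be any vector with last coordinate zero.

Let $W'_r$ and $W''_r$ be the matrices attached to the words $w'_r$ and $w''_r$. Then
\[
C_w(\xi)=W'_r\,(1+\varepsilon_rb^\tr)\,W''_r .
\]
Taking $S=(W''_r)^{-1}$, we see that $C_w(\xi)$ is congruent to
\begin{equation}\label{E:cong}
M_r\,(1+\varepsilon_rb^\tr),\qquad\text{where } M_r:=(W''_r)^{-\tr}\,W'_r .
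\end{equation}
We have $w'_r=w'_{r-1}\alpha_r$ and $w''_r=\beta_r\gamma_rw''_{r-1}$. With $M_1=(1)$, this gives
\begin{equation}\label{E:rec}
M_r=(1-\beta_rE_{r,r-1})\,(1-\gamma_r\varepsilon_r^\tr)\begin{pmatrix}M_{r-1}&0\\0&1\end{pmatrix}(1+\alpha_rE_{r-1,r}).
\end{equation}

\begin{lem}\label{L:reach}
Let $\beta_2,\dots,\beta_r\in F$ and $L=1+\sum_{s=2}^r\beta_sE_{s,s-1}$. Let $M$ be an $r\times r$ matrix over $F$ such that $LM$ is upper unitriangular and the diagonal entries of $M$ are non-zero. Then $M=M_r$ for these $\beta_s$ and suitable $\alpha_s,\gamma_{s,j}\in F$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=1$ being clear. Since $L$ is lower triangular, the upper left $(r-1)\times(r-1)$ block $M'$ of $M$ satisfies the hypotheses. So we may assume that $M'=M_{r-1}$.

The matrix $(1+\beta_rE_{r,r-1})M$ has the same first $r-1$ rows as $M$, and the same last row as $LM$. So it has the form
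\[
\begin{pmatrix}M'&g\\0&1\end{pmatrix}\qquad\text{with }g\in F^{r-1}.
\]
By \eqref{E:rec}, we have to solve $g=\alpha_rM'\varepsilon_{r-1}-\gamma_r$ in $F^{r-1}$. The last coordinate determines $\alpha_r$, because $M'_{r-1,r-1}\neq0$. The other coordinates determine $\gamma_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:special}]
Define
\[
\Delta=1-\sum_{s=2}^rE_{s,s-1},\qquad N=1-\sum_{s=2}^rc_{s-1}^{-1}E_{s,s-1},\qquad J=N\diag(c_1,\dots,c_r)N^\tr .
\]
Both $J$ and $\Delta\Delta^\tr$ are tridiagonal, with entries $-1$ next to the diagonal. So $J-\Delta\Delta^\tr=\diag(\nu_1,\dots,\nu_r)$ for some $\nu_s\in F$. Let $p\in F^r$ have coordinates $p_s=\nu_1+\dots+\nu_s$. All entries of $\Delta^{-1}$ on and below the diagonal are $1$. Therefore
\[
D:=\Delta^{-1}J\Delta^{-\tr}=1+\bigl(p_{\min(i,j)}\bigr)_{i,j}.
\]
This matrix is congruent to $\diag(c_1,\dots,c_r)$ and has determinant one. We show that it is congruent to a matrix of the form \eqref{E:cong}.

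Let $\one=(1,\dots,1)^\tr$. The matrix $U=D-\one p^\tr$ is upper unitriangular. Put $y=U^{-1}\one$. Then $y_r=1$ and
\begin{equation}\label{E:D}
D=U(1+yp^\tr).
\end{equation}
Taking determinants gives $p^\tr y=0$.

All entries so far are Laurent polynomials in the $a_i$. At the point $a_1=\dots=a_{r-1}=1$ we have $N=\Delta$, and hence $p=0$, $U=1$ and $y=\one$. In particular, every $y_s$ is non-zero in $F$. Put
\[
\beta_s=-y_{s-1}/y_s,\qquad L=1+\sum_{s=2}^r\beta_sE_{s,s-1},\qquad M=L^{-1}UL^{-\tr},\qquad b=L^{-1}p .
\]
By the choice of the $\beta_s$ we have $L^\tr y=\varepsilon_r$. So the last coordinate of $b$ is
\[
\varepsilon_r^\tr b=y^\tr Lb=y^\tr p=0 .
\]

The matrix $LM=UL^{-\tr}$ is upper unitriangular. The entries of $M$ are regular at the point $a_1=\dots=a_{r-1}=1$. There $L=\Delta$ and $M=\Delta^{-1}\Delta^{-\tr}$, whose $s$-th diagonal entry is $s$. So the diagonal entries of $M$ are non-zero in $F$. By Lemma \ref{L:reach}, we can choose the remaining parameters so that $M_r=M$. Finally, \eqref{E:D} gives
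\[
L\,M(1+\varepsilon_rb^\tr)\,L^\tr=U\bigl(1+(L^{-\tr}\varepsilon_r)(Lb)^\tr\bigr)=U(1+yp^\tr)=D. \qedhere
\]
\end{proof}

\subsection*{Final step}
Suppose that $\cd^b(G_{r,l})$ has an admissible subcategory whose Grothendieck group has rank $d$ with $0<d<r$. Specialise the identity of Proposition \ref{P:criterion} at the point given by Proposition \ref{P:special}. We obtain an $r\times d$ matrix $Z$ over $F$ with
\[
\det\bigl(Z^\tr\diag(c_1,\dots,c_r)Z\bigr)=\pm1 .
\]
For a $d$-element subset $I\subseteq\{1,\dots,r\}$, let $Z_I$ be the minor of $Z$ with rows $I$, and put $c_I=\prod_{i\in I}c_i$. The Cauchy--Binet formula gives
\begin{equation}\label{E:CB}
\sum_{|I|=d}Z_I^2\,c_I=\pm1 .
\end{equation}

Order the Laurent monomials in the $a_i$ lexicographically. The leading term of a non-zero element of $F$ is the quotient of the leading terms of a numerator and a denominator. The leading term of each non-zero summand in \eqref{E:CB} is a positive rational number times a square monomial times $c_I$. By positivity, these leading terms cannot cancel. So the leading monomial of the sum is a square times $c_I$, for some $I$.

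But $c_I=\prod_{i\in I}a_i$ if $r\notin I$, and $c_I=\prod_{i\notin I}a_i^{-1}$ if $r\in I$. Since $0<d<r$, these products are non-empty, so $c_I$ is not a square. This contradicts \eqref{E:CB}, and the first statement of Proposition \ref{P:simple} follows.

In a recollement $(\cd^b(B),\cd^b(G_{r,l}),\cd^b(C))$ with non-zero algebras $B$ and $C$, the first term is an admissible subcategory whose Grothendieck group has rank strictly between $0$ and $r$. So there is no such recollement, and $G_{r,l}$ is derived simple. \qed

\end{document}
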